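\documentclass[a4paper,11pt]{amsart}
\usepackage[left=2.7cm,right=2.7cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,hyperref}
\usepackage[T2A,OT1]{fontenc}
\DeclareSymbolFont{cyrillic}{T2A}{cmr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrillic}{216}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\ppbar}{\overline{\mathfrak{p}}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
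\newcommand{\rH}{\mathrm{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bz}{\mathbf{z}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Anticyclotomic $p$-adic BSD at supersingular primes]{On the anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjecture at supersingular primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve, $K$ an imaginary quadratic field, and $p>3$ a supersingular prime split in $K$. We prove that the anticyclotomic $p$-adic height pairing on $E(K)$ is maximally non-degenerate, as predicted by Mazur and Bertolini--Darmon, whenever $E(K)$ has odd rank and either $E$ or its twist by $K$ has rank at most two.

When the two ranks are $2$ and $1$, or $3$ and $2$, we deduce from the Heegner point main conjecture that the pair of plus/minus Heegner classes vanishes to exactly the conjectured order if and only if $\Sha(E/K)[p^\infty]$ is finite. The main tool is an interpolation determinant on a semi-abelian variety.
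\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix an elliptic curve $E/\Q$ of conductor $N$, a prime $p>3$ at which $E$ has good reduction, and an imaginary quadratic field $K$ unramified at the primes dividing $N$. Throughout we suppose that
\begin{equation}\label{eq:spl}
\textrm{there are two primes $\pp$, $\ppbar$ of $K$ above $p$.}\tag{spl}
\end{equation}
Write $\Gamma$ for the Galois group of the anticyclotomic $\Z_p$-extension $K_\infty/K$, and $J$ for the augmentation ideal of $\Lambda=\Z_p[[\Gamma]]$. Let $\tau$ be complex conjugation and $r^\pm$ the ranks of its eigenspaces on $E(K)$, and put
\[
r=r^++r^-,\qquad \rho=\max\{r^+,r^-\}-1.
\]

For ordinary $p$, Bertolini--Darmon \cite{BD96} conjectured that the system of Heegner points along $K_\infty/K$ vanishes to order $\rho$ at the trivial character. Agboola--Castella \cite{AC} made the same prediction for the square-root $p$-adic $L$-function $\mathscr{L}_\pp(f)$ of Bertolini--Darmon--Prasanna, and proved under mild hypotheses that both orders are at least $\rho$. Their results were refined by Sano \cite{Sano} and extended to supersingular primes by Castella--Hsu--Kundu--Lee--Liu \cite{CHKLL}.

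The opposite inequality asks for a $p$-adic regulator to be nonzero, and is left open in these works. The two $\tau$-eigenspaces are isotropic for the anticyclotomic $p$-adic height pairing, so this pairing has rank at most $2\min\{r^+,r^-\}$. We call it \emph{maximally non-degenerate} if the bound is attained. The pairing depends on a splitting of the Hodge filtration at $p$. There is one canonical choice when $p$ is ordinary, and there are two, given by the eigenlines of Frobenius, when $p$ is supersingular. The following is the expectation of \cite{Mazur} and \cite[\S 3]{BD95}, where it is stated for ordinary primes.

\begin{conj}[Mazur, Bertolini--Darmon]\label{conj:height}
The canonical anticyclotomic $p$-adic height pairings on $E(K)$ are maximally non-degenerate.
\end{conj}

\begin{thm}[\emph{cf.} Theorem~\ref{thm:A}]\label{intro:A}
Suppose that $p$ is supersingular, that $\min\{r^+,r^-\}\leqslant 2$, and that $(r^+,r^-)\neq(2,2)$. Then Conjecture~\ref{conj:height} holds.
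\end{thm}

No assumption on Tate--Shafarevich groups or on Galois images is needed here.

\begin{rem}
Bertrand \cite{Bertrand} used transcendence theory to prove the non-vanishing of the $p$-adic height of a single point on a CM curve. At supersingular primes it is well known that one entry of a height matrix can be shown to be nonzero without transcendence theory, because the two canonical pairings differ by a product of logarithms (see \cite{Kob13,AKS}). That argument settles the case $\min\{r^+,r^-\}=1$. The new content of Theorem~\ref{intro:A} is the case $\min\{r^+,r^-\}=2$, where a $2\times 2$ minor must be shown to be nonzero.
\end{rem}

For the application to Heegner points, let $N^-$ be the largest divisor of $N$ composed of primes inert in $K$, and assume that
\begin{align}
&\textrm{$N^-$ is squarefree with an even number of prime factors,}\tag{Heeg}\label{eq:Heeg}\\
&\textrm{$p$ is supersingular, and $\pp$ and $\ppbar$ are totally ramified in $K_\infty$.}\tag{ss}\label{eq:ss}
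\end{align}
(The ramification condition holds if $p$ does not divide the class number of $K$.) Castella--Wan \cite{CW} showed that the Heegner points then give rise to two $\Lambda$-adic classes $\bz^+$ and $\bz^-$. As in the cyclotomic theory \cite{BPR,Sprung}, the order of vanishing of the pair is taken to be the smaller of the two orders, and the rank part of the conjecture of Bertolini--Darmon becomes the following.

\begin{conj}\label{conj:order}
We have $\min\{\ord_J\bz^+,\ord_J\bz^-\}=\max\{r^+,r^-\}-1$.
\end{conj}

\begin{thm}[\emph{cf.} Theorem~\ref{thm:B}]\label{intro:B}
Assume \eqref{eq:Heeg} and \eqref{eq:ss}, and also that:
\begin{itemize}
\item[(i)] $N$ is squarefree and $N^-\neq 1$.
\item[(ii)] $E[p]$ is ramified at the primes dividing $N^-$.
\item[(iii)] If $N$ is odd, then $2$ splits in $K$.
\end{itemize}
Suppose that $\{r^+,r^-\}$ is $\{2,1\}$ or $\{3,2\}$. Then Conjecture~\ref{conj:order} holds if and only if $\Sha(E/K)[p^\infty]$ is finite.
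\end{thm}

Conditions (i)--(iii) are used only to quote the main conjecture from \cite{CW}. We also obtain a result towards the sign conjecture of Mazur--Rubin \cite{MR}; see Corollary~\ref{cor:C}.

\begin{rem}
These results fall short of the full conjectures. We prove nothing about the second derived height, which governs the case $|r^+-r^-|>1$, or about leading coefficients. At an ordinary prime, Theorem~\ref{thm:A} applies to all splittings but one, and we cannot exclude that the exception is the canonical splitting. Finally, $\mathscr{L}_\pp(f)$ is the image of $\bz^\pm$ under a $\Lambda$-linear logarithm map \cite{CW}. To pass from Theorem~\ref{intro:B} to the conjecture of \cite{AC,CHKLL} for $\mathscr{L}_\pp(f)$, one would still have to show that universal norms have nonzero logarithm at $\pp$.
\end{rem}

We now describe the proof. The height pairings form a pencil $h_c$. If two members of the pencil fail to be maximally non-degenerate, then one of two augmented height matrices has small rank. The entries of these matrices are $p$-adic logarithms of algebraic points on extensions of $E$ by tori, and we bound their ranks from below (Proposition~\ref{prop:rank}). The method is that of the six exponentials theorem and of Waldschmidt's work on $p$-adic closures \cite{Wal}, in the form of Laurent's interpolation determinants \cite{Laurent}. Waldschmidt's bound $\ell d/(\ell+2d)$ for $\ell$ points in dimension $d$ is just too weak for ranks $3$ and $2$. We do better by giving the toric coordinates much larger degree than the elliptic one, and by estimating the same determinant along its columns as well as its rows. On the Iwasawa-theoretic side, we show that the plus and minus local conditions correspond to two \emph{distinct} members of the pencil.

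Section~2 introduces the Selmer groups and height pairings and relates them to each other. Section~3 contains the statements and proofs of the main results.

\section{The conjectures}

\subsection{Selmer groups}\label{subsec:Sel}

In this subsection we assume \eqref{eq:ss}, so that $a_p(E)=0$. Let $K_n$ be the $n$-th layer of $K_\infty/K$, fix a topological generator $\gamma\in\Gamma$, and put $\delta=\gamma-1$. The letter $\eps\in\{+,-\}$ will always refer to Kobayashi's local conditions \cite{Kob03}, and never to the action of $\tau$. Set
\[
\omega_n^\eps=\delta\prod_{1\leqslant m\leqslant n,\ (-1)^m=\eps}\Phi_{p^m}(\gamma),
\]
where $\Phi_{p^m}$ is the cyclotomic polynomial.

Let $v\mid p$. By Iovita--Pollack \cite[Lem.~4.6, Thm.~4.5, Prop.~4.11]{IP}, the group $\hat E(K_{n,v})$ of points of the formal group is torsion-free, and it contains a point $d_n$ with the following properties. The trace of $d_n$ to $K_{n-1,v}$ is $-d_{n-2}$ for $n\geqslant2$, we have $\Lambda d_n\simeq\Lambda/\omega_n^\eps$ for $\eps=(-1)^n$, and for $n\geqslant1$ the sequence
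\begin{equation}\label{eq:IP}
0\rightarrow\hat E(K_v)\rightarrow\Lambda d_n\oplus\Lambda d_{n-1}\rightarrow\hat E(K_{n,v})\rightarrow 0
\end{equation}
is exact. Let $\hat E_v^\eps$ be the union of the $\Lambda d_n$ with $(-1)^n=\eps$. By \eqref{eq:IP} it is saturated in $\hat E(K_{\infty,v})$. Hence it consists of the points whose $\chi$-component vanishes for all nontrivial characters $\chi$ of order $p^m$ with $(-1)^m=-\eps$. In particular, $\tau$ interchanges $\hat E_\pp^\eps$ and $\hat E^\eps_{\ppbar}$. The plus/minus local conditions are
\[
L_v^\eps=\hat E_v^\eps\otimes\Q_p/\Z_p\subset\rH^1(K_{\infty,v},E[p^\infty]).
\]

\begin{lem}\label{lem:local}
The $\Lambda$-module $L_v^\eps$ is cofree of corank one, and
\[
L_v^+\cap L_v^-=L_v^\eps[J]=E(K_v)\otimes\Q_p/\Z_p.
\]
\end{lem}

\begin{proof}
The dual of $L_v^\eps$ is the inverse limit, under surjective maps, of the cyclic modules $\Hom(\Lambda/\omega_n^\eps,\Z_p)\simeq\Lambda/\omega_n^\eps$, so it is isomorphic to $\Lambda$. The terms of \eqref{eq:IP} are torsion-free, so the sequence stays exact after tensoring with $\Q_p/\Z_p$. This computes the intersection. The intersection is an infinite subgroup of $L_v^\eps[J]\simeq\Q_p/\Z_p$, and hence equal to it.
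\end{proof}

Let ${\rm Sel}^\eps(K_\infty)$ be the group of classes in $\rH^1(K_\infty,E[p^\infty])$ that lie in $L_v^\eps$ at both $v\mid p$ and are locally trivial elsewhere, and let $X^\eps$ be its Pontryagin dual. Over the discrete valuation ring $\Lambda_J$ we may write
\begin{equation}\label{eq:structure}
X^\eps\otimes_\Lambda\Lambda_J\simeq\Lambda_J^{e_\infty}\oplus\bigoplus_{i\geqslant 1}(\Lambda_J/\delta^i)^{e_i},
\end{equation}
with exponents depending on $\eps$.

Let $\Sigma$ be the set of places of $K$ dividing $Np\infty$, and $G_{K,\Sigma}$ the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. Put $V=V_pE$ and $V_k=\Hom_{\Z_p}(\Lambda/J^k,V)$. Since $E(K_{\infty,v})[p]=0$ for $v\mid p$, Shapiro's lemma identifies $\rH^1(K_v,V_k)$ with the rational Tate module of $\rH^1(K_{\infty,v},E[p^\infty])[J^k]$, and similarly for global cohomology. Let $\cF^\eps_{v,k}\subset\rH^1(K_v,V_k)$ be the rational Tate module of $L_v^\eps[J^k]$. For $v\nmid p$ we have $\rH^1(K_v,V_k)=0$, because this holds for $k=1$. It follows that
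\[
S_k^\eps=\{x\in\rH^1(G_{K,\Sigma},V_k):{\rm loc}_v(x)\in\cF_{v,k}^\eps\textrm{ for }v\mid p\}
\]
is the $\Q_p$-linear dual of $(X^\eps/J^kX^\eps)\otimes\Q$.

By Lemma~\ref{lem:local}, $S=S_1^\eps$ is the usual Selmer group of $V$. It contains $E(K)\otimes\Q_p$, with equality if and only if $\Sha(E/K)[p^\infty]$ is finite. Following \cite{BD95,Howard}, we filter $S$ by the subspaces $S_\eps^{(k)}=\delta^{k-1}S_k^\eps$, whose intersection is the space of \emph{universal norms}. From \eqref{eq:structure} we read off
\begin{equation}\label{eq:dim}
\dim S_\eps^{(k)}=e_\infty+\sum_{i\geqslant k}e_i.
\end{equation}

\subsection{Heegner classes}

Assume \eqref{eq:Heeg} and \eqref{eq:ss}. Let $\mathfrak{S}^\eps\subset\varprojlim_n\rH^1(K_n,T_pE)$ be the compact Selmer group defined by the local conditions orthogonal to those above, and let $\bz^\eps\in\mathfrak{S}^\eps$ be the Heegner class of \cite{CW}. (Conventions for labelling the two signs vary, and will not matter to us.) We set
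\[
\ord_J\bz^\eps=\sup\{n:\bz^\eps\in J^n(\mathfrak{S}^\eps\otimes_\Lambda\Lambda_J)\}.
\]

\begin{conj}[Heegner point main conjecture]\label{conj:IMC}
For each $\eps$, the modules $X^\eps$ and $\mathfrak{S}^\eps$ have $\Lambda$-rank one, the class $\bz^\eps$ is not $\Lambda$-torsion, and
\[
{\rm char}_\Lambda(X^\eps_{\rm tors})={\rm char}_\Lambda(\mathfrak{S}^\eps/\Lambda\bz^\eps)^2
\]
as ideals of $\Lambda[1/p]$.
\end{conj}

This is proved in \cite{CW} under conditions (i)--(iii) of Theorem~\ref{intro:B}. See \cite{BLV,BBL,CHKLL} for results under other hypotheses.

\begin{lem}\label{lem:order}
Assume Conjecture~\ref{conj:IMC}. Then $2\ord_J\bz^\eps\geqslant\dim S-1$, with equality if and only if $\dim S_\eps^{(2)}\leqslant 1$.
\end{lem}

\begin{proof}
The conjecture gives $e_\infty=1$ and $2\ord_J\bz^\eps=\sum_iie_i$. Now apply \eqref{eq:dim} with $k=1$ and $k=2$.
\end{proof}

\subsection{The pencil of $p$-adic heights}\label{subsec:heights}

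We recall the construction of Mazur--Tate \cite{MT} in a form suited to Diophantine estimates. Here $p$ may be ordinary or supersingular. We embed $K$ in $\Q_p$ by means of $\pp$.

Fix an equation $y^2=4x^3-g_2x-g_3$ for $E$ over $\Q$, and let $z$ denote the formal logarithm attached to $\omega=dx/y$. Let $\wp(z)$ and $\sigma(z)$ be the Weierstrass series. They have rational coefficients and converge $p$-adically near the origin, where $x=\wp(z)$.

Let $\cP$ be the Poincar\'e biextension of $E\times E$ by $\Gm$. For each point $Q$, its restriction $G_Q$ to $E\times\{Q\}$ is an extension of $E$ by $\Gm$, which splits only if $Q=O$. There is a rational section $\theta$ of $\cP$ over $\Q$ with divisor
\[
\{P+Q=O\}-\{P=O\}-\{Q=O\}.
\]
Writing $z=z(P)$ and $w=z(Q)$, the formal section
\[
\eta_p(P,Q)=\theta(P,Q)\cdot\frac{\sigma(z)\sigma(w)}{\sigma(z+w)}
\]
has no zeros or poles. We scale $\theta$ so that $\eta_p(O,O)$ is the identity.

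\begin{lem}\label{lem:sigma}
On a small enough open subgroup $U\simeq\Z_p$ of $E(\Q_p)$, the section $\eta_p$ converges and is additive in each variable.
\end{lem}

\begin{proof}
The defect of additivity in the first variable is the product of the rational function $\theta(P+P',Q)/\theta(P,Q)\theta(P',Q)$ on $E^3$ with
\[
\frac{\sigma(z+z')\sigma(z+w)\sigma(z'+w)}{\sigma(z+z'+w)\sigma(z)\sigma(z')\sigma(w)}.
\]
Over $\mathbf{C}$ this quotient is periodic, so it too is a rational function on $E^3$. The product has trivial divisor and takes the value $1$ at the origin, so it equals $1$. This is an identity of power series over $\Q$, and it therefore holds $p$-adically. The second variable is treated in the same way.
\end{proof}

Let $\mathcal{E}^0$ be the identity component of the N\'eron model of $E$ over $\cO_K$. Then $\cP$ extends to a biextension of $\mathcal{E}^0\times\mathcal{E}^0$ (see \cite{MT}). The valuation of $\eta_p$ with respect to this integral structure is a biadditive map $U\times U\to\Z$, and so is zero.

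Take $A=nE(K)$ with $n$ sufficiently divisible. Then $A$ is a free $\tau$-stable subgroup of $\mathcal{E}^0(\cO_K)\cap U$. The class in ${\rm Pic}(\cO_K)$ of the fibre of $\cP$ at $(P,Q)$ is bilinear, so we may assume that it vanishes on $A\times A$. The $\cO_K$-points of these fibres then form a biextension of $A\times A$ by the finite group $\cO_K^\times$. As $A$ is free, this biextension has a biadditive section $\eta$. The ratio $\eta/\eta_p$ is a bilinear map to $\Z_p^\times$, and after multiplying $n$ by $p-1$ it takes values in $1+p\Z_p$. Put
\[
t(P,Q)=\log_p\bigl(\eta(P,Q)/\eta_p(P,Q)\bigr)\in p\Z_p.
\]
When $P,Q,P+Q\in A$ are all nonzero, we obtain an \emph{algebraic} number
\begin{equation}\label{eq:F}
F(P,Q):=\frac{\theta(P,Q)}{\eta(P,Q)}=\frac{\sigma(z+w)}{\sigma(z)\sigma(w)}\exp(-t(P,Q))\in K^\times.
\end{equation}

For nonzero $P\in A$, let $\dd(P)\subset\cO_K$ be the denominator ideal of $P$, that is, the pull-back of the zero section. Let $\hat h$ be the N\'eron--Tate height and $|\cdot|$ the complex absolute value on $K$.

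\begin{lem}\label{lem:size}
There is a fractional ideal $\mathfrak{c}$, independent of $P$ and $Q$, such that
\begin{equation}\label{eq:ideal}
F(P,Q)\cO_K=\mathfrak{c}\,\dd(P+Q)\dd(P)^{-1}\dd(Q)^{-1}.
\end{equation}
The ideals $x(P)\dd(P)^2$ have a common denominator. Moreover, $\log{\rm N}\dd(P)$, $\log|x(P)|$ and $\ord_pz(P)$ are bounded above by $O(1+\hat h(P))$, and $\log|F(P,Q)|$ is bounded above by $O(1+\hat h(P+Q))$.
\end{lem}

\begin{proof}
The fibres of $\mathcal{E}^0\times\mathcal{E}^0$ over $\cO_K$ are irreducible, so the vertical part of the divisor of $\theta$ comes from the base. Pulling the divisor back along $(P,Q)$ gives \eqref{eq:ideal}. Up to bounded factors, $\dd(P)^2$ is the denominator of $x(P)$, and $\ord_pz(P)=\ord_\pp\dd(P)+O(1)$. The bounds involving $P$ alone follow, since $x(P)$ has Weil height $O(1+\hat h(P))$. Finally, $K$ is imaginary quadratic, so $|F(P,Q)|^2$ is the norm of the ideal \eqref{eq:ideal}.
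\end{proof}

By \eqref{eq:ideal} the ratio $F(P,Q)/F(Q,P)$ is a root of unity, so $t$ is symmetric. We extend $z$ and $t$ by linearity to $E(K)\otimes\overline{\Q}_p$.

\begin{defn}
For $c\in\overline{\Q}_p$, the \emph{anticyclotomic height pairing with parameter $c$} is
\[
h_c(P,Q)=\bigl(t(P,Q)+c\,z(P)z(Q)\bigr)-\bigl(t(\tau P,\tau Q)+c\,z(\tau P)z(\tau Q)\bigr).
\]
\end{defn}

Up to a nonzero constant, this is the Mazur--Tate pairing attached to the anticyclotomic character and the sigma function $\sigma(z)\exp(cz^2/2)$; see \cite[\S 2.9]{MST}. That sigma function corresponds to the complement of the Hodge line in $\rH^1_{\rm dR}(E/\overline{\Q}_p)$ spanned by $(x-c)\omega$. If $p$ is supersingular, the canonical pairings are those for which this line is stable under Frobenius. The characteristic polynomial $X^2+p$ of Frobenius is irreducible over $\Q_p$, so \emph{the two canonical values of $c$ do not lie in $\Q_p$}.

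Let $A^\pm\subset A$ be the $\tau$-eigenspaces. Each is isotropic for $h_c$, and
\begin{equation}\label{eq:block}
h_c(P,Q)=2\bigl(t(P,Q)+c\,z(P)z(Q)\bigr)\qquad(P\in A^+,\ Q\in A^-).
\end{equation}
Thus $h_c$ is maximally non-degenerate exactly when \eqref{eq:block} has rank $\min\{r^+,r^-\}$. In that case the null-space of $h_c$ has dimension $|r^+-r^-|$ and lies in the larger eigenspace.

\subsection{A relation between the conjectures}

The next result is a form of the comparison between algebraic and analytic $p$-adic heights, in the spirit of \cite{PR,Nek}. We include a proof, since we need to know that the two parameters are different.

\begin{prop}\label{prop:compare}
Assume \eqref{eq:ss}. There are elements $c_+\neq c_-$ of $\Q_p$ such that, for each $\eps$, the space $S_\eps^{(2)}\cap(E(K)\otimes\Q_p)$ is contained in the null-space of $h_{c_\eps}$.
\end{prop}

\begin{proof}
We have $V_2\simeq V\otimes\Q_p[\delta]/(\delta^2)$, where $g\in G_K$ acts on the second factor by $1+\lambda(g)\delta$ for an isomorphism $\lambda:\Gamma\simeq\Z_p$. Let $\pi:V_2\to V$ be reduction modulo $\delta$, so that $S^{(2)}_\eps=\pi(S_2^\eps)$. Write $\cF^\eps=\cF^\eps_{\pp,2}$ and $\rH^1_f=\rH^1_f(K_\pp,V)$. Lemma~\ref{lem:local} gives
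\begin{equation}\label{eq:lifts}
\pi(\cF^\eps)=\rH^1_f,\qquad \cF^\eps\cap\ker\pi=\delta\rH^1_f=\cF^+\cap\cF^-.
\end{equation}
All Kummer maps will be denoted by $\kappa$.

\emph{An obstruction map.} Let $k$ be $K$ or one of its non-archimedean completions, and let $Q\in E(k)$. The rational Tate module $W$ of $G_Q$ is an extension of $V$ by $\Q_p(1)$ with class $\pm\kappa(Q)$. Form $W_2$ from $W$ in the same way as $V_2$ from $V$, and put $W'=V_2\times_VW$. There is an exact sequence
\[
0\rightarrow\delta\Q_p(1)\rightarrow W_2\rightarrow W'\rightarrow 0.
\]
Since $\rH^0(k,V)=0$, the group $\rH^1(k,W')$ consists of the pairs in $\rH^1(k,V_2)\times\rH^1(k,W)$ having the same image in $\rH^1(k,V)$. Let $\partial:\rH^1(k,W')\to\rH^2(k,\Q_p(1))$ be the connecting map. Restricting the sequence to the submodules $\delta W$ and $\Q_p(1)\otimes\Q_p[\delta]/(\delta^2)$ of $W_2$, we find
\begin{equation}\label{eq:partial}
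\partial(\delta y,0)=\pm\, y\cup\kappa(Q),\qquad\partial(0,u)=\pm\,\lambda\cup u
\end{equation}
for $y\in\rH^1(k,V)$ and $u\in\rH^1(k,\Q_p(1))$, with universal signs. As $\lambda$ is ramified at $\pp$, local class field theory gives a constant $\mu\neq0$, independent of $Q$, with
\[
\inv_\pp\partial(0,\kappa(u))=\mu\log_pu\qquad(u\in\Z_p^\times).
\]

\emph{The parameters.} For $P,Q\in U$, choose $\tilde P^\eps\in\cF^\eps$ lifting $\kappa(P)$, and set
\[
\beta_\eps(P,Q)=\inv_\pp\partial\bigl(\tilde P^\eps,\kappa(\eta_p(P,Q))\bigr).
\]
This does not depend on the lift, by \eqref{eq:lifts}, \eqref{eq:partial} and the isotropy of $\rH^1_f$. It is clearly additive in $P$.

It is also additive in $Q$. Indeed, the construction of $\partial$ applies functorially to any extension of $E$ by a split torus. The group $G_Q\times_EG_{Q'}$ maps to $G_Q$, $G_{Q'}$ and $G_{Q+Q'}$, inducing on tori the two projections and their product. By Lemma~\ref{lem:sigma}, these maps send $(\eta_p(P,Q),\eta_p(P,Q'))$ to the corresponding values of $\eta_p$.

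For $P$ in a fixed open subgroup of $U$, the lift $\tilde P^\eps$ can be chosen integral. The construction can then be carried out with integral Tate modules, and gives a value in $\Z_p$. So $\beta_\eps$ is bounded. A bounded biadditive map on $\Z_p\times\Z_p$ is $\Z_p$-bilinear, and hence
\[
\beta_\eps(P,Q)=\mu\,c_\eps\,z(P)z(Q)
\]
for some $c_\eps\in\Q_p$. If $P\neq O$, then \eqref{eq:lifts} shows that $\tilde P^+-\tilde P^-=\delta y$ with $y\notin\rH^1_f$. By local duality $y\cup\kappa(Q)\neq0$ for $Q\neq O$. Thus $c_+\neq c_-$ by \eqref{eq:partial}.

\emph{Reciprocity.} Let $x=\sum_i a_iP_i$ with $P_i\in A$ and $a_i\in\Q_p$, and suppose that $x=\pi(\tilde x)$ with $\tilde x\in S_2^\eps$. For $Q\in A$, consider
\[
\xi=\Bigl(\tilde x,\ \sum_ia_i\kappa(\eta(P_i,Q))\Bigr)\in\rH^1(G_{K,\Sigma},W').
\]
At a prime $v\nmid p$ both components vanish. For the first, recall that $\rH^1(K_v,V_2)=0$. For the second, $\eta(P_i,Q)$ is integral at $v$, so some multiple of it is infinitely $p$-divisible in $G_Q(K_v)$. At $\pp$, the relation $\eta=\eta_p\exp(t)$ gives
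\[
\inv_\pp\partial\xi=\mu\bigl(t(x,Q)+c_\eps z(x)z(Q)\bigr).
\]

To compute the invariant at $\ppbar$, let $\tau$ act on $\Q_p[\delta]/(\delta^2)$ by $\delta\mapsto-\delta$. This action interchanges the local conditions at $\pp$ and $\ppbar$. Also $\tau\eta(P_i,Q)$ and $\eta(\tau P_i,\tau Q)$ differ by a root of unity. So $\tau\xi$ is a class of the same kind as $\xi$, attached to $(\tau x,\tau Q)$. Because of the sign introduced on $\delta\Q_p(1)$, we have
\[
\inv_{\ppbar}\partial\xi=-\inv_\pp\partial(\tau\xi)=-\mu\bigl(t(\tau x,\tau Q)+c_\eps z(\tau x)z(\tau Q)\bigr).
\]
The local invariants of $\partial\xi$ sum to zero, and therefore $h_{c_\eps}(x,Q)=0$.
\end{proof}

\section{Main results}

\subsection{Statements}

Our first result needs neither \eqref{eq:Heeg} nor \eqref{eq:ss}.

\begin{thm}\label{thm:A}
Suppose that
\begin{equation}\label{eq:star}
\max\{r^+,r^-\}\geqslant\min\{r^+,r^-\}^2-1.\tag{$\star$}
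\end{equation}
Then $h_c$ is maximally non-degenerate for every $c\in\overline{\Q}_p$ with at most one exception, and the exception lies in $\Q_p$. In particular, Conjecture~\ref{conj:height} holds if $p$ is supersingular.
\end{thm}

Condition \eqref{eq:star} holds whenever $\min\{r^+,r^-\}\leqslant2$ and $(r^+,r^-)\neq(2,2)$, so this contains Theorem~\ref{intro:A}. We first derive the consequences for Heegner classes.

\begin{thm}\label{thm:B}
Assume \eqref{eq:Heeg}, \eqref{eq:ss} and Conjecture~\ref{conj:IMC}, and suppose that $\{r^+,r^-\}$ is $\{2,1\}$ or $\{3,2\}$. Then
\[
\min\{\ord_J\bz^+,\ord_J\bz^-\}\geqslant\max\{r^+,r^-\}-1,
\]
with equality if and only if $\Sha(E/K)[p^\infty]$ is finite.
\end{thm}

\begin{proof}
Here $2\rho=r-1$. For each $\eps$, Lemma~\ref{lem:order} gives
\[
2\ord_J\bz^\eps\geqslant\dim S-1\geqslant r-1=2\rho.
\]
The second inequality is strict if $\Sha(E/K)[p^\infty]$ is infinite. If this group is finite, then $S=E(K)\otimes\Q_p$. Since $c_+\neq c_-$, Theorem~\ref{thm:A} provides a sign $\eps$ for which the null-space of $h_{c_\eps}$ is a line. Then $\dim S_\eps^{(2)}\leqslant1$ by Proposition~\ref{prop:compare}, and both inequalities are equalities by Lemma~\ref{lem:order}.
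\end{proof}

Together with \cite{CW}, this proves Theorem~\ref{intro:B}. The sign conjecture of \cite{MR} predicts that universal norms lie in the larger $\tau$-eigenspace.

\begin{cor}\label{cor:C}
Assume \eqref{eq:Heeg} and \eqref{eq:ss}, that $\Sha(E/K)[p^\infty]$ is finite, and that $\min\{r^+,r^-\}\leqslant 2$. Then for at least one $\eps$, the space $\bigcap_kS_\eps^{(k)}$ of universal norms lies in the larger $\tau$-eigenspace of $E(K)\otimes\Q_p$.
\end{cor}

\begin{proof}
The root number of $E/K$ is $-1$, so $r$ is odd by the $p$-parity theorem \cite{DD} applied to $E$ and its twist. Hence \eqref{eq:star} holds. Choose $\eps$ such that $h_{c_\eps}$ is maximally non-degenerate, and apply Proposition~\ref{prop:compare}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

Let $A_1,A_2\subset A$ be subgroups of ranks $\ell\geqslant s\geqslant1$. Let $n_1$ be the dimension of the $\Q_p$-span of the linear forms
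\[
z,\quad t(\,\cdot\,,Q)\quad(Q\in A_2)\qquad\textrm{on $A_1$},
\]
and let $n_2$ be the dimension of the $\Q_p$-span of the linear forms
\[
z,\quad t(P,\,\cdot\,)\quad(P\in A_1)\qquad\textrm{on $A_2$}.
\]
Both are positive, as $z$ is injective on $A$. The following estimate is proved in \S\ref{subsec:det}.

\begin{prop}\label{prop:rank}
We have
\[
n_1\geqslant\frac{\ell(s+1)}{\ell+s+2},\qquad n_2\geqslant\frac{s(\ell+1)}{\ell+s+2}.
\]
\end{prop}

For $(\ell,s)=(3,2)$ the two bounds are $9/7$ and $8/7$.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We may assume that $r^+$ and $r^-$ are positive. Let $A_1$, $A_2$ be the groups $A^\pm$, ordered so that $\ell\geqslant s$. Condition \eqref{eq:star} reads $\ell>s^2-2$, which is equivalent to
\[
s(\ell+1)>(s-1)(\ell+s+2).
\]
Since also $\ell(s+1)\geqslant s(\ell+1)$, Proposition~\ref{prop:rank} gives $n_1\geqslant s$ and $n_2=s$.

Suppose that $h_c$ is not maximally non-degenerate. By \eqref{eq:block} there is a nonzero $y_c\in A_2\otimes\overline{\Q}_p$ such that
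\begin{equation}\label{eq:relation}
t(\,\cdot\,,y_c)+c\,z(y_c)\,z=0\qquad\textrm{on $A_1$}.
\end{equation}
We have $z(y_c)\neq0$, since otherwise $y_c$ would be killed by all the forms defining $n_2$. Suppose the same happens for some $c'\neq c$. Then \eqref{eq:relation} shows that $y_c$ and $y_{c'}$ are not proportional. We obtain two independent linear relations among the $s+1$ forms $z$ and $t(\,\cdot\,,Q)$, where $Q$ runs over a basis of $A_2$. This gives $n_1\leqslant s-1$, a contradiction.

So there is at most one exceptional $c$. The set of exceptions is stable under ${\rm Gal}(\overline{\Q}_p/\Q_p)$, and is therefore contained in $\Q_p$. For supersingular $p$, the canonical values of $c$ lie outside $\Q_p$ by \S\ref{subsec:heights}.
\end{proof}

\subsection{An interpolation determinant}\label{subsec:det}

To prove Proposition~\ref{prop:rank}, we construct a nonzero determinant with entries in $K$ and bound its valuation from above and from below.

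Fix a nonzero point $P_0\in A_1$ for which $\varpi=z(P_0)$ is so small that the series
\[
\tilde\sigma(Y)=\varpi^{-1}\sigma(\varpi Y),\qquad\tilde\wp(Y)=\varpi^2\wp(\varpi Y)
\]
satisfy
\begin{equation}\label{eq:small}
Y^{-1}\tilde\sigma(Y),\ Y^2\tilde\wp(Y)\in1+pY\Z_p[[pY]].
\end{equation}
Choose bases $P_1,\dots,P_\ell$ of $p^jA_1$ and $Q_1,\dots,Q_s$ of $p^jA_2$, with $j\geqslant1$ so large that $z$ takes values in $p\varpi\Z_p$ on both groups. For $a\in\Z^\ell$ and $b\in\Z^s$, write
\[
P(a)=P_0+\sum_{i=1}^\ell a_iP_i,\qquad Q(b)=\sum_{i=1}^sb_iQ_i.
\]
Then
\begin{equation}\label{eq:coords}
u(a):=\frac{z(P(a))}{\varpi}\in1+p\Z_p,\qquad w(b):=\frac{z(Q(b))}{\varpi}\in p\Z_p,\qquad t(A_1,Q(b))\subset p^2\Z_p.
\end{equation}
In particular, $P(a)$ and $P(a)+Q(b)$ are never zero.

Let $G=G_{Q_1}\times_E\cdots\times_EG_{Q_s}$, an extension of $E$ by $\Gm^s$. The second partial group law of $\cP$ gives homomorphisms $\chi_b:G\to G_{Q(b)}$ over $E$, inducing the character $b$ on the torus. Since $\eta$ is biadditive, the map
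\[
g:A_1\rightarrow G(K),\qquad g(P)=(\eta(P,Q_1),\dots,\eta(P,Q_s))
\]
is a homomorphism, and $\chi_b(g(P))=\eta(P,Q(b))$.

\begin{lem}\label{lem:subgroup}
If $P\in A_1$ is nonzero, then $g(P)$ lies in no proper algebraic subgroup of $G_{\overline K}$.
\end{lem}

\begin{proof}
Let $H$ be such a subgroup. It surjects onto $E$, because $P$ has infinite order. Hence $H\cap\Gm^s$ is a proper subgroup of $\Gm^s$, and is killed by some character $b\neq0$. Then $\chi_b(H)$ maps isomorphically onto $E$, so $G_{Q(b)}$ splits. This contradicts $Q(b)\neq O$.
\end{proof}

Following Serre \cite{Serre}, we compactify each $G_{Q_i}$ to a ruled surface over $E$ by adding the sections at $0$ and $\infty$. Let $\overline G$ be the fibre product of these surfaces. It is smooth and projective, and $G$ acts on it by translations. Let $H_i\subset\overline G$ be the sum of the two boundary divisors in the $i$-th factor, and let $H_0$ be the fibre over $O\in E$.

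Let $B$ be a large integer. From now on, implied constants are independent of $B$. Put
\[
D=\bigl\lceil B^{(\ell-s)/(s+1)}\bigr\rceil,\qquad Z=3D\cdot H_0+DB\cdot(H_1+\cdots+H_s).
\]
On each ruled surface the two boundary sections are disjoint and numerically equivalent, and every positive combination of such a section and a fibre is ample \cite[Prop.~V.2.20]{Hart}. As $\overline G$ is closed in the product of the surfaces, $Z$ is ample. Each $H_i^2$ is numerically trivial, so
\begin{equation}\label{eq:degree}
(Z^{s+1})=(s+1)!\cdot3D\cdot(2DB)^s\ll B^\ell.
\end{equation}

The following zero estimate is proved by the method of Masser--W\"ustholz \cite{MW}.

\begin{lem}\label{lem:zero}
Let $R\geqslant 1$ be an integer, and let $f\neq0$ be a rational function on $\overline G$ with ${\rm div}(f)+Z\geqslant0$. If $f$ vanishes at $g(P(a))$ for all $a\in\{0,\dots,(s+1)R\}^\ell$, then $(R+1)^\ell\leqslant(Z^{s+1})$.
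\end{lem}

\begin{proof}
We work over $\overline K$. Let $C={\rm div}(f)+Z$, and let $\Omega(n)$ be the set of points $\sum_{i=1}^\ell a_ig(P_i)$ with $0\leqslant a_i\leqslant n$. For $0\leqslant i\leqslant s+1$, put
\[
C_i=G\cap\bigcap_{h\in\Omega(iR)}(C-h).
\]
These $s+2$ closed subsets of $G$ form a decreasing chain. They all contain $g(P_0)$ and have dimension at most $s$, so $\dim C_i=\dim C_{i+1}$ for some $i$. Let $C'$ be a component of $C_{i+1}$ of this dimension. For each $h\in\Omega(R)$, the translate $C'+h$ is contained in $C_i$, and is therefore a component of it. The stabilizer of $C'$ is a proper algebraic subgroup of $G$, so these $(R+1)^\ell$ translates are distinct by Lemma~\ref{lem:subgroup}.

On the other hand, all translates of $C$ are numerically equivalent to $Z$, since $G$ is connected. Intersecting a closed subset of $\overline G$ with such a divisor cannot increase the sum of the $Z$-degrees of its irreducible components. Each of these degrees is a positive integer. Hence $C_i$ has at most $(Z^{s+1})$ components.
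\end{proof}

For $b\neq0$, define a rational function $F_b$ on $G$ by $F_b(h)=\theta(P,Q(b))/\chi_b(h)$, where $P$ is the image of $h$ in $E$. It has weight $-b$ under the torus, its only pole in $G$ is a simple one along $H_0$, and
\[
F_b(g(P))=F(P,Q(b)).
\]
For each $b\in\{D,\dots,DB\}^s$, fix a decomposition $b=b^{(1)}+\cdots+b^{(D)}$ with all $b^{(i)}\in\{1,\dots,B\}^s$, and set
\[
f_{b,m}=x^m\prod_{i=1}^DF_{b^{(i)}}\qquad(0\leqslant m<D).
\]
(The decomposition keeps the heights of the values of size $DB^2$, whereas $F_b$ itself would give $D^2B^2$.) These functions satisfy ${\rm div}(f_{b,m})+Z\geqslant0$. They are linearly independent, since distinct $b$ give distinct weights. Their number is
\[
\nu=D(DB-D+1)^s\asymp B^\ell.
\]
By \eqref{eq:degree} we can choose $R\ll B$ with $(R+1)^\ell>(Z^{s+1})$. Lemma~\ref{lem:zero} then provides a set $I\subset\Z^\ell$ of $\nu$ vectors with coordinates $O(B)$ such that
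\[
\Delta=\det\bigl(f_{b,m}(g(P(a)))\bigr)_{a\in I,\,(b,m)}\in K
\]
is nonzero.

Multiply the column $(b,m)$ of this matrix by $\varpi^{2m}\prod_i\sigma(\varpi w(b^{(i)}))$, and call the result $M$. By \eqref{eq:F} and the bilinearity of $t$, its entries are
\begin{equation}\label{eq:M}
M_{a,(b,m)}=\tilde\wp(u(a))^m\prod_{i=1}^D\frac{\tilde\sigma(u(a)+w(b^{(i)}))}{\tilde\sigma(u(a))}\cdot\exp\bigl(-t(P(a),Q(b))\bigr).
\end{equation}

\begin{lem}\label{lem:upper}
We have $\ord_p\det M\leqslant O(\nu DB^2)$.
\end{lem}

\begin{proof}
The points $P(a)$ for $a\in I$, the points $Q(b^{(i)})$, and their pairwise sums all have N\'eron--Tate height $O(B^2)$. By Lemma~\ref{lem:size} there is a fixed nonzero ideal $\mathfrak{c}_1\subset\cO_K$ such that
\[
f_{b,m}(g(P(a)))\cdot\bigl(\mathfrak{c}_1\dd(P(a))\bigr)^{3D}\cdot\prod_{i=1}^D\dd(Q(b^{(i)}))\subset\cO_K.
\]
The first ideal here depends only on the row, and the second only on the column. Each has norm at most $\exp(O(DB^2))$. So $\Delta\mathfrak{a}\subset\cO_K$ for an integral ideal $\mathfrak{a}$ of norm at most $\exp(O(\nu DB^2))$.

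The same lemma bounds the complex absolute value of each entry by $\exp(O(DB^2))$. Since $\log\nu\ll\log B$, we get $|\Delta|\leqslant\exp(O(\nu DB^2))$. Thus $\Delta\mathfrak{a}$ is a nonzero integral ideal of norm at most $\exp(O(\nu DB^2))$, and $\ord_\pp\Delta\leqslant O(\nu DB^2)$. Finally, each of the $\nu$ column multipliers has valuation $O(DB^2)$, again by Lemma~\ref{lem:size}.
\end{proof}

For the lower bounds, let $\cR_n=\Z_p[[pY_1,\dots,pY_n]]$ be the ring of power series in which the coefficient of $Y^\alpha$ is divisible by $p^{|\alpha|}$. An element of $\cR_n$ with unit constant term is invertible. If $\phi\in\cR_n$, then $\exp(p\phi)\in\cR_n$, and $\psi(\phi)\in\cR_n$ for every $\psi\in\Z_p[[pY]]$.

\begin{lem}\label{lem:lower}
Let $M'$ be a $\nu\times\nu$ matrix with entries
\[
M'_{ij}=\sum_{k=1}^dc_{jk}\,\phi_{ik}(y_j),\qquad c_{jk}\in\Z_p,\quad\phi_{ik}\in\cR_n,\quad y_j\in\Z_p^n.
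\]
Then $\ord_p\det M'\geqslant\frac{\nu}{2}\bigl((\nu/2d)^{1/n}-1\bigr)$.
\end{lem}

\begin{proof}
Expanding the power series gives $M'=\sum_{k,\alpha}p^{|\alpha|}M'_{k,\alpha}$, where each $M'_{k,\alpha}$ is integral of rank at most one. Expand the determinant by multilinearity in the columns. A term can be nonzero only if it uses $\nu$ distinct pairs $(k,\alpha)$. If $e=\lfloor(\nu/2d)^{1/n}\rfloor$, then at most $de^n\leqslant\nu/2$ pairs have $|\alpha|<e$. So every term has valuation at least $e\nu/2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rank}]
\emph{The bound for $n_1$.} The common kernel in $\bigoplus_{i=1}^\ell\Z_pP_i$ of the forms defining $n_1$ is saturated. Identify the quotient with $\Z_p^{n_1}$, and let $y(a)$ be the image of $\sum_i a_iP_i$. By \eqref{eq:coords}, both
\[
u(a)-1\qquad\textrm{and}\qquad p^{-1}t(P(a)-P_0,Q(b))
\]
are linear forms in $y(a)$ with coefficients in $p\Z_p$. By \eqref{eq:small} and \eqref{eq:M}, for each column $(b,m)$ there is therefore a series $\phi_{b,m}\in\cR_{n_1}$ with
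\[
M_{a,(b,m)}=\phi_{b,m}(y(a)).
\]
Apply Lemma~\ref{lem:lower} to the transpose of $M$, with $d=1$. Comparing with Lemma~\ref{lem:upper}, we get $\nu^{1/n_1}\ll DB^2$. Since
\[
\nu\asymp B^\ell,\qquad DB^2\asymp B^{(\ell+s+2)/(s+1)},
\]
the first inequality follows on letting $B\to\infty$.

\emph{The bound for $n_2$.} The entry \eqref{eq:M} depends on all the $b^{(i)}$, and we first isolate its dependence on their sum $b$. Put
\[
\psi_{b,m}(Y)=\tilde\wp(Y)^m\cdot\frac{\tilde\sigma(Y-w(b))\prod_{i=1}^D\tilde\sigma(Y+w(b^{(i)}))}{\tilde\sigma(Y)^{D+1}}\in Y^{-(3D-1)}\Z_p[[Y]].
\]
Define $\wp_{2i}=\tilde\wp^{\,i}$ and $\wp_{2i+3}=-\frac12\tilde\wp^{\,i}\tilde\wp'$ for $i\geqslant0$. By \eqref{eq:small} we have $\wp_k\in Y^{-k}(1+pY\Z_p[[pY]])$.

Because $w(b)=\sum_iw(b^{(i)})$, the series $\psi_{b,m}$ is an elliptic function with poles only at the origin, and so
\[
\psi_{b,m}=\sum_{0\leqslant k<3D,\ k\neq1}c_{b,m,k}\,\wp_k.
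\]
Indeed, this is classical when the $w(b^{(i)})$ are replaced by complex variables. It is therefore an identity of formal series in those variables and $Y$, and may be specialized $p$-adically. Comparing Laurent coefficients, starting from the highest pole, shows that $c_{b,m,k}\in\Z_p$. All these series converge at $Y=u(a)$, so \eqref{eq:M} becomes
\[
M_{a,(b,m)}=\sum_kc_{b,m,k}\cdot\biggl[\wp_k(u(a))\,\frac{\tilde\sigma(u(a))}{\tilde\sigma(u(a)-w(b))}\exp\bigl(-t(P(a),Q(b))\bigr)\biggr].
\]

Identify with $\Z_p^{n_2}$ the quotient of $\bigoplus_{i=1}^s\Z_pQ_i$ by the common kernel of the forms defining $n_2$, and let $y'(b)$ be the image of $Q(b)$. For fixed $a$, both $w(b)$ and $p^{-1}t(P(a),Q(b))$ are linear forms in $y'(b)$ with coefficients in $p\Z_p$. Since $u(a)$ is a unit, the expression in brackets is the value at $y'(b)$ of an element of $\cR_{n_2}$ depending only on $a$ and $k$.

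Lemma~\ref{lem:lower} now applies to $M$ with $d\leqslant3D$. Together with Lemma~\ref{lem:upper}, it gives
\[
(\nu/D)^{1/n_2}\ll DB^2.
\]
Since $\nu/D\asymp B^{s(\ell+1)/(s+1)}$, the second inequality follows on letting $B\to\infty$.
\end{proof}

\begin{thebibliography}{CHKLL}

\bibitem[AKS]{AKS} T.~Adachi, Y.~Katagiri and R.~Shii, \emph{A difference formula of $p$-adic height pairings via the Bloch--Kato logarithm map}, arXiv:2609.35626.

\bibitem[AC]{AC} A.~Agboola and F.~Castella, \emph{On anticyclotomic variants of the $p$-adic Birch and Swinnerton-Dyer conjecture}, arXiv:1910.08680.

\bibitem[BPR]{BPR} D.~Bernardi and B.~Perrin-Riou, \emph{Variante $p$-adique de la conjecture de Birch et Swinnerton-Dyer (le cas supersingulier)}, C. R. Acad. Sci. Paris \textbf{317} (1993).

\bibitem[BD95]{BD95} M.~Bertolini and H.~Darmon, \emph{Derived $p$-adic heights}, Amer. J. Math. \textbf{117} (1995).

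\bibitem[BD96]{BD96} M.~Bertolini and H.~Darmon, \emph{Heegner points on Mumford--Tate curves}, Invent. Math. \textbf{126} (1996).

\bibitem[BLV]{BLV} M.~Bertolini, M.~Longo and R.~Venerucci, \emph{The anticyclotomic main conjectures for elliptic curves}, arXiv:2306.17784.

\bibitem[Ber]{Bertrand} D.~Bertrand, \emph{Valeurs de fonctions th\^eta et hauteurs $p$-adiques}, S\'eminaire de Th\'eorie des Nombres, Paris 1980--81, Progr. Math. \textbf{22}, 1982.

\bibitem[BBL]{BBL} A.~Burungale, K.~B\"uy\"ukboduk and A.~Lei, \emph{Anticyclotomic Iwasawa theory of abelian varieties of ${\rm GL}_2$-type at non-ordinary primes II}, arXiv:2310.06813.

\bibitem[CHKLL]{CHKLL} F.~Castella, C.-Y.~Hsu, D.~Kundu, Y.-S.~Lee and Z.~Liu, \emph{Derived $p$-adic heights and the leading coefficient of the Bertolini--Darmon--Prasanna $p$-adic $L$-function}, arXiv:2308.10474.

\bibitem[CW]{CW} F.~Castella and X.~Wan, \emph{Perrin-Riou's main conjecture for elliptic curves at supersingular primes}, Math. Ann. \textbf{389} (2024); arXiv:1607.02019.

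\bibitem[DD]{DD} T.~Dokchitser and V.~Dokchitser, \emph{On the Birch--Swinnerton-Dyer quotients modulo squares}, Ann. of Math. \textbf{172} (2010).

\bibitem[Har]{Hart} R.~Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. \textbf{52}, Springer, 1977.

\bibitem[How]{Howard} B.~Howard, \emph{Derived $p$-adic heights and $p$-adic $L$-functions}, Amer. J. Math. \textbf{126} (2004).

\bibitem[IP]{IP} A.~Iovita and R.~Pollack, \emph{Iwasawa theory of elliptic curves at supersingular primes over $\Z_p$-extensions of number fields}, J. Reine Angew. Math. \textbf{598} (2006); arXiv:math/0411496.

\bibitem[Ko03]{Kob03} S.~Kobayashi, \emph{Iwasawa theory for elliptic curves at supersingular primes}, Invent. Math. \textbf{152} (2003).

\bibitem[Ko13]{Kob13} S.~Kobayashi, \emph{The $p$-adic Gross--Zagier formula for elliptic curves at supersingular primes}, Invent. Math. \textbf{191} (2013).

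\bibitem[Lau]{Laurent} M.~Laurent, \emph{Sur quelques r\'esultats r\'ecents de transcendance}, Ast\'erisque \textbf{198--200} (1991).

\bibitem[MW]{MW} D.~Masser and G.~W\"ustholz, \emph{Zero estimates on group varieties I}, Invent. Math. \textbf{64} (1981).

\bibitem[Maz]{Mazur} B.~Mazur, \emph{Modular curves and arithmetic}, Proceedings of the International Congress of Mathematicians (Warsaw, 1983), PWN, 1984.

\bibitem[MR]{MR} B.~Mazur and K.~Rubin, \emph{Studying the growth of Mordell--Weil}, Doc. Math., Extra Vol. (2003).

\bibitem[MST]{MST} B.~Mazur, W.~Stein and J.~Tate, \emph{Computation of $p$-adic heights and log convergence}, Doc. Math., Extra Vol. (2006).

\bibitem[MT]{MT} B.~Mazur and J.~Tate, \emph{Canonical height pairings via biextensions}, Arithmetic and geometry I, Progr. Math. \textbf{35}, 1983.

\bibitem[Nek]{Nek} J.~Nekov\'a\v{r}, \emph{On $p$-adic height pairings}, S\'eminaire de Th\'eorie des Nombres, Paris 1990--91, Progr. Math. \textbf{108}, 1993.

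\bibitem[PR]{PR} B.~Perrin-Riou, \emph{Th\'eorie d'Iwasawa et hauteurs $p$-adiques}, Invent. Math. \textbf{109} (1992).

\bibitem[San]{Sano} T.~Sano, \emph{Derived Bockstein regulators and anticyclotomic $p$-adic Birch and Swinnerton-Dyer conjectures}, arXiv:2308.08875.

\bibitem[Ser]{Serre} J.-P.~Serre, \emph{Quelques propri\'et\'es des groupes alg\'ebriques commutatifs}, appendix in Ast\'erisque \textbf{69--70} (1979).

\bibitem[Spr]{Sprung} F.~Sprung, \emph{A formulation of $p$-adic versions of the Birch and Swinnerton-Dyer conjectures in the supersingular case}, Res. Number Theory \textbf{1} (2015).

\bibitem[Wal]{Wal} M.~Waldschmidt, \emph{On the $p$-adic closure of a subgroup of rational points on an Abelian variety}, Afr. Mat. \textbf{22} (2011).

\end{thebibliography}

\end{document}
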